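\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Comparison and uniqueness for equations of $p$-Laplace type with first order terms $B(x,Du)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12.5cm}\small
\noindent{\bf Abstract.}\quad
Let $1<p<\infty$ and let $U\subset\R^n$ be bounded and open. We prove the weak comparison principle, and hence uniqueness in the Dirichlet problem, for the equation $\dv A(x,Du)=B(x,Du)$ in $U$, assuming that

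\noindent (A) $A(x,\xi)$ is homogeneous of degree $p-1$ in $\xi$, and is $C^2$ and elliptic for $\xi\ne0$.

\noindent (B) $B$ is measurable in $x$, $B(x,0)=0$, and
$$|B(x,\xi)-B(x,\xi')|\le b(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.$$
No zeroth order term, convexity, or information on critical points is needed. For these equations the result removes the nonvanishing gradient hypothesis from the comparison principle of Pucci and Serrin. It settles uniqueness for the $p$-Laplacian with a bounded measurable drift in every dimension. The proof compares one solution with the maxima of the other over small balls. It shows that the set of near contact must have measure bounded below, although this measure tends to zero with the radius.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The comparison principle is one of the basic tools in the theory of the $p$-Laplacian $\Delta_pu=\dv(|Du|^{p-2}Du)$. Let $n\ge2$, $1<p<\infty$, and let $U\subset\R^n$ be a bounded open set. We consider weak solutions of
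\begin{equation}\label{eq}
\dv A(x,Du)=B(x,Du)\quad\text{in }U,
\end{equation}
where $A(x,\xi)$ is modeled on $|\xi|^{p-2}\xi$. The question is whether a subsolution $u$ and a supersolution $v$ with $u\le v$ on $\partial U$ satisfy $u\le v$ in $U$.

When $B=0$, this follows at once from the monotonicity of $A$. When $p=2$ and $B$ is Lipschitz in $\xi$, it follows from the linear maximum principle, see \cite[Chapter 10]{GT}. For $p\ne2$ the linear inequality satisfied by $u-v$ carries the weight $(|Du|+|Dv|)^{p-2}$. This weight is degenerate or singular at the common critical points of $u$ and $v$, a set about which very little is known.

For locally Lipschitz $u,v$ and for $B$ locally Lipschitz in $\xi$, Pucci and Serrin proved comparison for the $p$-Laplacian if $p\le2$ \cite[Corollary 3.5.2]{PS}. They proved it for all $p$ under the additional hypothesis
\begin{equation}\label{nondeg}
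\operatorname*{ess\,inf}_U\big(|Du|+|Dv|\big)>0,
\end{equation}
see \cite[Corollary 3.6.3]{PS}. Leonori, Porretta and Riey \cite{LPR} studied $\lambda u-\Delta_pu+H(x,Du)=0$ with $p>2$ and $\lambda\ge0$, and obtained comparison under several sets of further assumptions. In the presence of a positive source the weight can be controlled, see Merch\'an, Montoro and Sciunzi \cite{MMS}. For equations that do not depend on $x$, we refer to Barles and Busca \cite{BB} and to Mohammed and Vitolo \cite{MV}.

To our knowledge, the following problem has remained open.

\smallskip
\noindent{\it Let $p\ne2$ and $\mathbf b\in L^\infty(U;\R^n)$. Is a solution $u\in C(\overline U)$ of
\begin{equation}\label{drift}
\Delta_pu+|Du|^{p-2}\,\mathbf b(x)\cdot Du=0
\end{equation}
determined by its boundary values?}
\smallskip

\noindent Equation \eqref{drift} has no zeroth order term and no source, and it is not translation invariant. Its lower order term is neither convex nor concave in $Du$, and for $p<2$ it is not Lipschitz at $Du=0$.

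We answer this question affirmatively for all equations \eqref{eq} with the following structure.

\smallskip
\noindent (A) $A:U\times\R^n\to\R^n$ is of class $C^2$ on $U\times(\R^n\setminus\{0\})$, $A(x,s\xi)=s^{p-1}A(x,\xi)$ for $s\ge0$, and $A_\xi(x,\xi)\omega\cdot\omega>0$ for $\xi,\omega\ne0$.

\noindent (B) $B:U\times\R^n\to\R$ is measurable in $x$, $B(x,0)=0$, and there is $b\ge0$ such that
\begin{equation}\label{B}
|B(x,\xi)-B(x,\xi')|\le b\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|\quad\text{for }x\in U,\ \xi\ne\xi'.
\end{equation}

\begin{thm}\label{main}
Assume (A) and (B). Let $u,v\in W^{1,p}_{\rm loc}(U)\cap C(U)$ be a weak subsolution and a weak supersolution of \eqref{eq}, respectively. If
\begin{equation}\label{bdry}
\limsup_{U\ni x\to y}\big(u(x)-v(x)\big)\le0\quad\text{for every }y\in\partial U,
\end{equation}
then $u\le v$ in $U$.
\end{thm}

\begin{cor}\label{dir}
Assume that $\partial U$ is smooth, that (A) holds on a neighborhood of $\overline U$, and that (B) holds. Then for each $g\in C(\partial U)$ there is exactly one weak solution $u\in W^{1,p}_{\rm loc}(U)\cap C(\overline U)$ of \eqref{eq} with $u=g$ on $\partial U$. In particular, this is true for \eqref{drift}.
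\end{cor}

Since no regularity of $B$ in $x$ is required, a monotone dependence on $u$ is easily included. For locally Lipschitz functions, \eqref{B} is needed only on bounded sets. This gives a statement of the type in \cite{PS} without the hypothesis \eqref{nondeg}.

\begin{cor}\label{lip}
Assume (A). Let $B(x,z,\xi)$ be a Carath\'eodory function, nondecreasing in $z$, with $B(x,z,0)=0$. Suppose that for every $R>0$ the function $B(x,z,\cdot)$ satisfies \eqref{B}, with a constant $b_R$, whenever $|z|,|\xi|,|\xi'|\le R$. Let $u,v\in W^{1,\infty}_{\rm loc}(U)$ be a weak subsolution and a weak supersolution of $\dv A(x,Du)=B(x,u,Du)$ satisfying \eqref{bdry}. Then $u\le v$ in $U$.
\end{cor}

\begin{rem}\rm
The order of vanishing at $\xi=0$ in (B) is sharp. Corollary \ref{lip} applies to $\Delta_pu=c(x)|Du|^q$ for every $q\ge p-1$ and every $c\in L^\infty(U)$, with no sign condition. For smaller $q$ there is the following familiar counterexample.

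\smallskip
\noindent{\it Example.} Let $0<q<p-1$ and $\gamma=\frac{p-q}{p-1-q}$. The functions $0$ and $|x|^\gamma-1$ agree on $\partial B(0,1)$. Both solve $\Delta_pu=c|Du|^q$ in $B(0,1)$, with $c=\gamma^{p-1-q}\big(n-1+(\gamma-1)(p-1)\big)$.
\end{rem}

Let us describe the proof of Theorem \ref{main}. It suffices to rule out two solutions $u\le v$ whose contact set $Z=\{u=v\}$ is nonempty and compact. We apply to $u$ the Hamilton--Jacobi flow
$$T^\varepsilon u(x)=\max_{|y-x|\le\varepsilon}u(y),$$
and raise $v$ until it touches $T^\varepsilon u$ from above. The use of this flow in comparison arguments is due to Armstrong and Smart \cite{AS} for the infinity Laplacian. It was extended to general Hamiltonians in \cite{ACJS}, and to Hamiltonians depending on $x$ in \cite{MWZ}. As in those papers, points where the flow is stationary have to be excluded first. Once this is done, contact occurs through a translation by $\varepsilon e$ with $|e|=1$. By Hopf's lemma, at all points of near contact the gradients are nonzero and almost parallel to $e$. We then slide $u$ slightly further in the direction $e$, in the manner of \cite{BN}, and study the set $E$ where it exceeds $v$.

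The first main step is a lower bound for $|E|$ that is independent of $\varepsilon$. We know nothing about the size of $Dv$ on $E$, so the weight $|Dv|^{p-2}$ has to be divided out. This produces the potential $|D^2v|^2/|Dv|^2$. Lemma \ref{hardy} shows that, where the {\it direction} of $Dv$ is almost constant, this potential is bounded by a small multiple of the unweighted Dirichlet form. An iteration of De Giorgi--Stampacchia type \cite{St} with respect to Lebesgue measure then gives the bound, see Theorem \ref{measure}.

The second main step is to show that $|E|\to0$ as $\varepsilon\to0$. The set $E$ shrinks towards $Z$ and contains no critical point of $v$. So the only difficulty is the part of $Z$ where $Du\ne0$. There we prove a gradient bound of Cheng--Yau type \cite{CY}, Lemma \ref{grad}, again by means of Theorem \ref{measure}. This bound allows us to push $E$ off that part of $Z$ by multiplying $u$ by a factor $1+O(\varepsilon)$.

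Finally, we note two limits of the result. The assumption $B(x,0)=0$ is used in the blow-up argument of Lemma \ref{contact}, and we make no claim about equations with a source. Also, the compactness of $Z$ is essential to the proof, so we do not obtain a strong comparison principle.

\section{Definitions and known facts}

\begin{defn}
A function $u\in W^{1,p}_{\rm loc}(U)\cap C(U)$ is a weak subsolution of \eqref{eq} if
$$\int_U A(x,Du)\cdot D\psi+B(x,Du)\psi\,dx\le0\quad\text{for all }0\le\psi\in C_c^\infty(U).$$
It is a weak supersolution if the opposite inequality holds, and a solution if both hold.
\end{defn}

Theorem \ref{main} will be reduced to a relatively compact subset of $U$. Therefore, in all lemmas and in Theorem \ref{measure}, we assume (B) and we assume that (A) holds on a neighborhood of $\overline U$. Then there is $L\ge\max\{1,b\}$ such that, on $\overline U\times(\R^n\setminus\{0\})$,
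\begin{equation}\label{L}
A_\xi\,\omega\cdot\omega\ge L^{-1}|\xi|^{p-2}|\omega|^2,\qquad
|D_x^iD_\xi^jA|\le L|\xi|^{p-1-j}\quad(i+j\le2).
\end{equation}
Euler's identity reads $A_\xi(x,\xi)\xi=(p-1)A(x,\xi)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,p,L$.

\begin{defn}
We write $u\in\cS$ if $u\in W^{1,p}_{\rm loc}(U)\cap C(U)$ and $\dv A(x,Du)=\beta$ weakly in $U$, for a measurable function $\beta$ with $|\beta|\le L|Du|^{p-1}$.
\end{defn}

The class $\cS$ contains every solution of \eqref{eq}. It is invariant under $u\mapsto su+d$ for $s>0$ and $d\in\R$. We use the following standard facts.

\smallskip
\noindent (F1) (Harnack inequality \cite{Se,Tr}.) Let $u\in\cS$, $d\in\R$, $r\le1$, and let $w=\pm(u-d)$ be nonnegative in $B(x,r)\subset U$. Then $\sup_{B(x,r/2)}w\le C\inf_{B(x,r/2)}w$. Consequently, if $u$ attains its maximum or minimum over a ball at an interior point, then it is constant in that ball.

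\noindent (F2) (Gradient estimate \cite{DB,To}.) Every $u\in\cS$ is in $C^{1,\alpha}_{\rm loc}$. If $|u|\le M$ in a ball, then $u$ obeys a $C^{1,\alpha}$ estimate on each smaller concentric ball, with constants depending only on $n,p,L,M$ and the radii.

\noindent (F3) On the open set $\{Du\ne0\}$ the equation is locally uniformly elliptic. Hence, by difference quotients, $u\in W^{2,2}_{\rm loc}$ there, and $|\tr(A_\xi(x,Du)D^2u)|\le C|Du|^{p-1}$ a.e.

\noindent (F4) (Sub- and supersolution method \cite{DH}; see also \cite{K}.) Let $\partial U$ and $g$ be smooth. Let $\underline u\le\overline u$ be a subsolution and a supersolution in $W^{1,p}(U)\cap C(\overline U)$, with $\underline u\le g\le\overline u$ on $\partial U$. Then \eqref{eq} has a solution $u\in g+W^{1,p}_0(U)$ with $\underline u\le u\le\overline u$. By \cite{Li}, $u\in C(\overline U)$.

\smallskip
For $v\in\cS$, a unit vector $e$ and $0<\eta\le\frac12$, we put $v_e=Dv\cdot e$ and
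$$O_\eta(v,e):=\big\{x\in U\ \big|\ |Dv(x)-v_e(x)e|<\eta\,v_e(x)\big\}.$$
This set is open. On it we write
\begin{equation}\label{Pk}
P:=v_e,\qquad \kappa:=\frac{|D^2v|}{P}.
\end{equation}
Thus $0<P\le|Dv|\le2P$, $|DP|\le\kappa P$ and $\kappa\in L^2_{\rm loc}$. Finally, $X(O)$ denotes the space of continuous functions in $W^{1,2}(\R^n)$ with compact support in the open set $O$. Such functions can be approximated, both uniformly and in $W^{1,2}$, by smooth functions supported in a fixed compact subset of $O$.

\section{Sets on which the gradient has almost constant direction}

\subsection{An inequality for the Hessian}

The following lemma is a weighted form of the Miranda--Talenti inequality \cite{Ta}. What matters is the small factor $\eta$.

\begin{lem}\label{hardy}
There is $\eta_0=\eta_0(n,p,L)\in(0,\frac12]$ such that, for $v\in\cS$, $|e|=1$, $0<\eta\le\eta_0$ and $\zeta\in X(O_\eta(v,e))$,
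$$\int\kappa^2\zeta^2\,dx\le C\eta\int|D\zeta|^2\,dx+C\int\zeta^2\,dx.$$
\end{lem}

\begin{proof}
Choose orthonormal coordinates with $e=e_n$, and denote partial derivatives of $v$ by subscripts. On $O=O_\eta(v,e)$ we have $|v_i|\le\eta P$ for $i<n$. Let $a(x)$ be the symmetric part of $A_\xi(x,e)$, so that $a\ge L^{-1}I$ and $|a|+|Da|\le C$. Since $A_\xi(x,Dv)=P^{p-2}A_\xi(x,Dv/P)$ and $|Dv/P-e|<\eta$, (F3) gives
\begin{equation}\label{trace}
|\tr(aD^2v)|\le C(\eta\kappa+1)P\quad\text{a.e. in }O.
\end{equation}
Moreover,
\begin{equation}\label{minors}
L^{-2}|D^2v|^2\le\tr\big((aD^2v)^2\big)=\big(\tr(aD^2v)\big)^2+\sum_{i,j,k,l}a_{ik}a_{jl}(v_{il}v_{jk}-v_{ik}v_{jl}).
\end{equation}
The terms with $i=j$ vanish, and the summand is unchanged when $(i,k)$ and $(j,l)$ are interchanged. So we only have to estimate terms with $i<n$.

For smooth functions, $v_{il}v_{jk}-v_{ik}v_{jl}=\partial_l(v_iv_{jk})-\partial_k(v_iv_{jl})$. By approximation, this identity holds for our $v$ when tested against any $\varphi\in X(O)$. With $\varphi=a_{ik}a_{jl}\zeta^2P^{-2}$ and $i<n$ we obtain
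$$\Big|\int(v_{il}v_{jk}-v_{ik}v_{jl})\varphi\Big|\le2\int|v_i||D^2v||D\varphi|
\le C\eta\int\kappa\big(\zeta^2+|\zeta||D\zeta|+\kappa\zeta^2\big).$$
Now multiply \eqref{minors} by $\zeta^2P^{-2}$, integrate, and use \eqref{trace}. This gives
$$\int\kappa^2\zeta^2\le C\eta\int\big(\kappa^2\zeta^2+|D\zeta|^2\big)+C\int\zeta^2.$$
For small $\eta_0$ the term containing $\kappa$ on the right is absorbed.
\end{proof}

\subsection{A lower bound for the measure}

Call a measurable matrix field $\ba$ {\it admissible} if $\ba(x)$ lies in the closed convex hull of $\{A_\xi(x,\xi)\ |\ |\xi-e|\le\frac12\}$. Then $|\ba|\le C$ and $\ba\omega\cdot\omega\ge c|\omega|^2$. For $0\le\zeta\in X(O_\eta(v,e))$ and $\ba$ defined on $\{\zeta>0\}$, set
$$Q_{\ba}(\zeta):=\int_{\{\zeta>0\}}P^{p-2}\,\ba\,D(P\zeta)\cdot D(P^{1-p}\zeta)\,dx.$$

\begin{thm}\label{measure}
There are $\eta\in(0,\frac12]$ and $c_0>0$, depending only on $n,p,L$, with the following property. Let $v\in\cS$, $|e|=1$, $\theta\in(0,1)$ and $N\ge1$. For $0<\tau\le\theta$ let $\zeta_\tau\in X(O_\eta(v,e))$ and $E_\tau=\{\zeta_\tau>0\}$, and assume that\\
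(i) $0\le\zeta_\tau\le2$ and $E_\tau\ne\emptyset$;\\
(ii) $\zeta_\tau\ge\frac12(\tau-\sigma)$ on $E_\sigma$ whenever $0<\sigma<\tau$;\\
(iii) for some admissible $\ba=\ba_\tau$,
$$Q_{\ba}(\zeta_\tau)\le N\int\big(|D\zeta_\tau|+\kappa\zeta_\tau+\zeta_\tau\big)\,dx.$$
Then $|E_\theta|\ge(c_0\theta/N)^n$.
\end{thm}

\begin{proof}
{\it Step 1.} Write $\zeta=\zeta_\tau$. The integrand of $Q_{\ba}(\zeta)$ equals
$$\ba\Big(D\zeta+\zeta\frac{DP}P\Big)\cdot\Big(D\zeta-(p-1)\zeta\frac{DP}P\Big)\ge c|D\zeta|^2-C\kappa^2\zeta^2.$$
For $\eta\le\eta_0$, conditions (i) and (iii), Young's inequality and Lemma \ref{hardy} give
$$\int|D\zeta|^2\le C\int\kappa^2\zeta^2+CN^2|E_\tau|\le C_1\eta\int|D\zeta|^2+CN^2|E_\tau|,$$
with $C_1=C_1(n,p,L)$. Fix $\eta=\min\{\eta_0,\frac1{2C_1}\}$. Then $\int|D\zeta|^2\le CN^2|E_\tau|$, and therefore $\int|D\zeta|\le CN|E_\tau|$. By (ii) and the Sobolev inequality,
\begin{equation}\label{rec}
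(\tau-\sigma)|E_\sigma|^{\frac{n-1}n}\le2\|\zeta_\tau\|_{L^{\frac n{n-1}}}\le CN|E_\tau|,\qquad0<\sigma<\tau\le\theta.
\end{equation}

\noindent{\it Step 2.} Put $\tau_j=\frac\theta2(1+2^{-j})$ and $y_j=|E_{\tau_j}|^{1/n}$. By \eqref{rec},
$$y_{j+1}^{n-1}\le C_2N\theta^{-1}2^jy_j^n.$$
If $C_2N\theta^{-1}y_0\le2^{1-n}$, then induction gives $y_j\le2^{-j}y_0$ for all $j$. But by (i) and (ii), every $E_{\tau_j}$ contains the nonempty open set $E_{\theta/2}$. This contradiction proves the theorem with $c_0=2^{1-n}/C_2$.
\end{proof}

From now on $\eta$ is the constant of Theorem \ref{measure}, and $O(v,e):=O_\eta(v,e)$.

\section{Basic properties of small translations}

\subsection{Points of near contact}

\begin{lem}\label{contact}
There is $\theta\in(0,1)$, depending only on $A$, $U$ and $L$, with the following property. Let $u,v\in\cS$, $0<\varepsilon\le\theta$, $B(x,4\varepsilon)\subset U$ and $|e|=1$. Suppose that
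\begin{equation}\label{order}
u(y)\le v(z)\quad\text{for all }y,z\in B(x,4\varepsilon)\text{ with }|y-z|\le\varepsilon,
\end{equation}
and that $u(x)<v(x)\le u(x+(1+\tau)\varepsilon e)$ for some $\tau\in[0,\theta]$. Then $x\in O(v,e)$, and
\begin{equation}\label{close}
\big|Du(x+(1+\sigma)\varepsilon e)-v_e(x)e\big|\le\tfrac12v_e(x)\quad\text{for all }\sigma\in[0,\theta].
\end{equation}
\end{lem}

\begin{proof}
If not, there are counterexamples $u_j,v_j,x_j,\varepsilon_j,e_j,\tau_j$ for a sequence $\theta_j\to0$. We may assume $x_j\to x_\infty\in\overline U$ and $e_j\to e$. On $B(0,4)$ define
$$\tilde u_j(y)=\frac{u_j(x_j+\varepsilon_jy)-v_j(x_j)}{v_j(x_j)-u_j(x_j)},\qquad
\tilde v_j(y)=\frac{v_j(x_j+\varepsilon_jy)-v_j(x_j)}{v_j(x_j)-u_j(x_j)}.$$
Then $\tilde u_j(0)=-1$ and $\tilde v_j(0)=0$. By the homogeneity of $A$, both functions satisfy
$$|\dv A(x_j+\varepsilon_jy,Dw)|\le L\varepsilon_j|Dw|^{p-1}.$$
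Thus (F1) and (F2) apply to them with uniform constants.

\smallskip
\noindent{\it Step 1. Compactness.} Let $w_j=\tilde v_j-\tilde u_j$ and $z\in B(0,3)$. By \eqref{order}, the functions $\tilde v_j(z)-\tilde u_j$ and $\tilde v_j-\tilde u_j(z)$ are nonnegative in $B(z,1)$. Both take the value $w_j(z)$ at $z$. Hence (F1) yields
$$|\tilde u_j-\tilde u_j(z)|+|\tilde v_j-\tilde v_j(z)|\le Cw_j(z)\quad\text{in }B(z,\tfrac12).$$
In particular, $w_j\le Cw_j(z)$ in this ball. Starting from $w_j(0)=1$ and applying these bounds a fixed number of times along each radius, we get $|\tilde u_j|+|\tilde v_j|\le C$ in $B(0,3)$. By (F2), along a subsequence $\tilde u_j\to\tilde u$ and $\tilde v_j\to\tilde v$ in $C^1(\overline{B(0,5/2)})$. The limits solve $\dv A(x_\infty,Dw)=0$ and satisfy
$$\tilde u(y)\le\tilde v(z)\ \text{ for }|y-z|\le1,\qquad\tilde u(0)=-1,\qquad\tilde u(e)=\tilde v(0)=0.$$

\noindent{\it Step 2. The gradients of the limits.} The function $y\mapsto\tilde u(y+e)-\tilde v(y)$ has a local maximum at $0$, so $D\tilde u(e)=D\tilde v(0)$. Also $\tilde u\le0$ on $\overline{B(0,1)}$ with equality at $e$. Hence $D\tilde u(e)=\mu e$ for some $\mu\ge0$.

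Hopf's argument shows that $\mu>0$. Indeed, $\tilde u<0$ in $B(0,1)$ by (F1). By \eqref{L}, for large $\gamma$ and any $\delta>0$ the function
$$\phi(y)=\delta\big(\exp(-\gamma)-\exp(-\gamma|y|^2)\big)$$
satisfies $\dv A(x_\infty,D\phi)\le0$ in $\{\frac12<|y|<1\}$. For small $\delta$ we have $\tilde u\le\phi$ on the boundary of this annulus. The limit equation has no lower order term, so the strict monotonicity of $A(x_\infty,\cdot)$ gives $\tilde u\le\phi$ inside. Since $\tilde u(e)=\phi(e)$, we obtain $\mu\ge D\phi(e)\cdot e>0$.

It follows that $D\tilde v_j(0)\to\mu e$, and that $D\tilde u_j((1+\sigma)e_j)\to\mu e$ uniformly for $\sigma\in[0,\theta_j]$. So both conclusions of the lemma hold for large $j$, a contradiction.
\end{proof}

\subsection{Translation of the lower order term}

Extend $B(x,\xi)$ by zero for $x\notin U$. The next lemma transfers a translation from the measurable variable of $B$ to the other factors.

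\begin{lem}\label{transl}
Let $v\in\cS$, $|e|=1$, $\psi\in X(O(v,e))$ and $h\in\R^n$. Then
$$\Big|\int\big(B(x+h,Dv(x))-B(x,Dv(x))\big)\psi(x)\,dx\Big|\le C|h|\int P^{p-1}\big(|D\psi|+\kappa|\psi|\big)\,dx.$$
\end{lem}

\begin{proof}
Suppose first that $\psi$ is smooth, and replace $Dv$ by a smooth vector field $Y$ that does not vanish on the support of $\psi$. Set $g(z,x)=B(z,Y(x))\psi(x)$. By (B), each $g(z,\cdot)$ is Lipschitz, and its pointwise Lipschitz constant at $x$ is at most
$$\Gamma(x):=C\big(|Y|^{p-1}|D\psi|+|Y|^{p-2}|DY||\psi|\big)(x).$$
After a change of variables,
\begin{align*}
\Big|\int g(x+h,x)-g(x,x)\,dx\Big|&=\Big|\int g(z,z-h)-g(z,z)\,dz\Big|\\
&\le|h|\int\!\!\int_0^1\Gamma(z-rh)\,dr\,dz=|h|\int\Gamma\,dx.
\end{align*}
Apply this to mollifications of $Dv$ and $\psi$. They converge uniformly and in $W^{1,2}$ near the support of $\psi$, so the lemma follows in the limit.
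\end{proof}

\section{Proof of Theorem \ref{main} and of the corollaries}

We need two more lemmas. The first is a gradient bound, whose proof is postponed to subsection 5.1.

\begin{lem}\label{grad}
Let $u\in\cS$, and let $G\Subset U$ be a nonempty open set such that $Du\ne0$ in $G$ and $Du=0$ on $\partial G$. Put $t=\max_{\overline G}u$. Then there is $k<\infty$ such that $|Du|\le k(t-u)$ in $G$.
\end{lem}

The second is the comparison principle for solutions.

\begin{lem}\label{sol}
If $u,v\in C(\overline U)$ are solutions of \eqref{eq} and $u\le v$ on $\partial U$, then $u\le v$ in $U$.
\end{lem}

\begin{proof}
Suppose not. After adding a positive constant to $v$, we have $u\le v$ in $\overline U$, and $Z:=\{u=v\}$ is a nonempty compact subset of $U$. Note that $Du=Dv$ on $Z$. Fix an open set $V$ with $Z\subset V\Subset U$.

\smallskip
\noindent{\it Step 1. The noncritical part of $Z$.} Let $G=\{x\in Z\ |\ Du(x)\ne0\}$. Near a point of $G$, the function $w=v-u\ge0$ is a weak solution of $\dv(\mathcal M Dw)=\mathbf c\cdot Dw$, where
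$$\mathcal M=\int_0^1A_\xi(x,Du+rDw)\,dr,\qquad\mathbf c=\big(B(x,Dv)-B(x,Du)\big)\frac{Dw}{|Dw|^2},$$
with $\mathbf c=0$ where $Dw=0$. These coefficients are bounded and $\mathcal M$ is uniformly elliptic near that point. By the strong maximum principle \cite[Theorem 8.19]{GT}, $w$ vanishes there. Hence $G$ is open, and $Du=0$ on $\partial G\subset Z\setminus G$.

If $G\ne\emptyset$, take $t$ and $k$ from Lemma \ref{grad} and set $\Lambda=3k$. If $G=\emptyset$, let $t$ be any value of $u$ on $Z$ and set $\Lambda=0$. In both cases
\begin{equation}\label{Lambda}
t\in u(Z),\qquad 3|Du|\le\Lambda(t-u)\ \text{ in }G.
\end{equation}

\noindent{\it Step 2. The perturbed pair.} For small $\varepsilon>0$ define
$$u_\varepsilon=u+\Lambda\varepsilon(u-t),\qquad m_\varepsilon=\max_{\overline V}\big(T^\varepsilon u_\varepsilon-v\big),\qquad v_\varepsilon=v+m_\varepsilon.$$
Then $u_\varepsilon,v_\varepsilon\in\cS$, and $m_\varepsilon\ge0$ because $t\in u(Z)$. By definition,
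\begin{equation}\label{ord2}
u_\varepsilon(y)\le v_\varepsilon(x)\quad\text{for }x\in\overline V,\ |y-x|\le\varepsilon.
\end{equation}
Since $u$ is locally Lipschitz, there is $C_*$, depending on $u,V,\Lambda,t$ but not on $\varepsilon$, such that $|u_\varepsilon(y)-u(x)|\le C_*\varepsilon$ for $x\in\overline V$ and $|y-x|\le2\varepsilon$. Put $Z_\varepsilon=\{x\in\overline V\ |\ v(x)-u(x)\le C_*\varepsilon\}$. Then
\begin{equation}\label{loc}
x\in\overline V,\quad|y-x|\le2\varepsilon,\quad u_\varepsilon(y)\ge v_\varepsilon(x)\quad\Longrightarrow\quad x\in Z_\varepsilon.
\end{equation}
The compact sets $Z_\varepsilon$ decrease to $Z$ as $\varepsilon\downarrow0$. Let $\theta$ be given by Lemma \ref{contact}. We take $\varepsilon\le\theta$ so small that $\Lambda\varepsilon\le1$ and $B(x,4\varepsilon)\subset V$ for all $x\in Z_\varepsilon$.

We claim that
\begin{equation}\label{strict}
u_\varepsilon<v_\varepsilon\quad\text{in }\overline V.
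\end{equation}
The set $S=\{x\in\overline V\ |\ u_\varepsilon(x)=v_\varepsilon(x)\}$ is compact, and it lies in $Z_\varepsilon$ by \eqref{loc}. If $x\in S$, then \eqref{ord2} gives $u_\varepsilon\le v_\varepsilon(x)=u_\varepsilon(x)\le v_\varepsilon$ in $B(x,\varepsilon)$. By (F1), both functions are constant in this ball, so the ball lies in $S$. Thus $S$ is compact and open in $\R^n$, and hence empty. This proves \eqref{strict}.

Choose $x_0\in\overline V$ and $y_0$ with $|y_0-x_0|\le\varepsilon$ and $u_\varepsilon(y_0)=v_\varepsilon(x_0)$. If $|y_0-x_0|<\varepsilon$, then $u_\varepsilon$ is constant in $B(x_0,\varepsilon)$ by (F1), which contradicts \eqref{strict}. Therefore $y_0=x_0+\varepsilon e$ for a unit vector $e$, which may depend on $\varepsilon$.

\smallskip
\noindent{\it Step 3. Sliding in the direction $e$.} Let $P=v_e$ and $\kappa$ be as in \eqref{Pk}. For $0\le\tau\le\theta$ define
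$$f_\tau(x)=u_\varepsilon\big(x+(1+\tau)\varepsilon e\big)-v_\varepsilon(x),\qquad F_\tau=\{x\in\overline V\ |\ f_\tau(x)\ge0\}.$$
By \eqref{loc}, $F_\tau$ is a compact subset of $Z_\varepsilon$. By \eqref{ord2} and \eqref{strict}, Lemma \ref{contact} applies to $u_\varepsilon,v_\varepsilon$ at every point of $F_\tau$. Hence $F_\tau\subset V\cap O(v,e)$, and
\begin{equation}\label{speed}
\tfrac12\varepsilon P(x)\le\partial_\sigma f_\sigma(x)\le\tfrac32\varepsilon P(x)\quad\text{for }x\in F_\tau,\ 0\le\sigma\le\theta.
\end{equation}
For $0<\tau\le\theta$, set
$$\zeta_\tau=\frac{\max\{f_\tau,0\}}{\varepsilon P}\ \text{ in }V\cap O(v,e),\qquad\zeta_\tau=0\ \text{ elsewhere}.$$
This function vanishes outside $F_\tau$, so $\zeta_\tau\in X(O(v,e))$ by (F3). Since $f_0\le0$, \eqref{speed} gives $\zeta_\tau\le2$. It also gives $\zeta_\tau\ge\frac12(\tau-\sigma)$ on $F_\sigma$ for $0\le\sigma<\tau$. In particular $\zeta_\tau(x_0)>0$, because $x_0\in F_0$. Thus conditions (i) and (ii) of Theorem \ref{measure} hold.

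\smallskip
\noindent{\it Step 4. Condition (iii).} Fix $\tau$, and write
$$h=(1+\tau)\varepsilon e,\qquad Y(x)=Du_\varepsilon(x+h),\qquad\zeta=\zeta_\tau,\qquad\psi=P^{1-p}\zeta.$$
On $E_\tau=\{\zeta>0\}$, both $Y/P$ and $Dv/P$ are within distance $\frac12$ of $e$, and $Y-Dv=\varepsilon D(P\zeta)$. Hence, on $E_\tau$,
\begin{equation}\label{lin}
A(x,Y)-A(x,Dv)=\varepsilon P^{p-2}\ba\,D(P\zeta),\qquad
\ba=\int_0^1A_\xi\Big(x,\frac{rY+(1-r)Dv}P\Big)dr,
\end{equation}
and $\ba$ is admissible. We also have
\begin{equation}\label{sizes}
P^{p-1}|D\psi|+P^{-1}|D(P\zeta)|\le C(|D\zeta|+\kappa\zeta).
\end{equation}

Let $s=1+\Lambda\varepsilon\le2$. The function $u_\varepsilon$ solves \eqref{eq} with $B$ replaced by $B_\varepsilon(x,\xi)=s^{p-1}B(x,\xi/s)$, and (B) gives $|B_\varepsilon(x,\xi)-B(x,\xi)|\le C\Lambda\varepsilon|\xi|^{p-1}$. Test the equation of $u_\varepsilon$ with $\psi(\cdot-h)$ and the equation of $v$ with $\psi$. This is allowed because the gradients are locally bounded. Subtracting and using \eqref{lin}, we find
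$$\varepsilon Q_{\ba}(\zeta)=-(I_1+I_2+I_3+I_4),$$
where
\begin{align*}
I_1&=\int\big(A(x+h,Y)-A(x,Y)\big)\cdot D\psi\,dx,\\
I_2&=\int\big(B_\varepsilon(x+h,Y)-B(x+h,Y)\big)\psi\,dx,\\
I_3&=\int\big(B(x+h,Y)-B(x+h,Dv)\big)\psi\,dx,\\
I_4&=\int\big(B(x+h,Dv)-B(x,Dv)\big)\psi\,dx.
\end{align*}
Here $Y$ and $Dv$ are evaluated at $x$, and their lengths lie in $[\frac P2,2P]$ on $E_\tau$. Thus $|I_2|\le C\Lambda\varepsilon\int\zeta$. By \eqref{L} and \eqref{B},
$$|I_1|\le C\varepsilon\int P^{p-1}|D\psi|,\qquad|I_3|\le C\varepsilon\int P^{-1}|D(P\zeta)|\,\zeta.$$
The term $I_4$ is estimated by Lemma \ref{transl}. Using \eqref{sizes} and $\zeta\le2$, we conclude that
$$|I_1|+|I_3|+|I_4|\le C\varepsilon\int\big(|D\zeta|+\kappa\zeta\big).$$
So (iii) holds with $N=C(1+\Lambda)$. Write $E^\varepsilon$ for the set $E_\theta$. Theorem \ref{measure} yields
\begin{equation}\label{lower}
|E^\varepsilon|\ge\Big(\frac{c\,\theta}{1+\Lambda}\Big)^n\quad\text{for all small }\varepsilon.
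\end{equation}

\noindent{\it Step 5. The limit $\varepsilon\to0$.} We show that each fixed $x\in V$ lies outside $E^\varepsilon$ for all small $\varepsilon$.

\noindent{\it Case a: $x\notin Z$.} Then $x\notin Z_\varepsilon$ for small $\varepsilon$, while $E^\varepsilon\subset Z_\varepsilon$.

\noindent{\it Case b: $x\in Z\setminus G$.} Then $Dv(x)=0$, while $Dv\ne0$ on $E^\varepsilon\subset O(v,e)$.

\noindent{\it Case c: $x\in G$.} Since $v_\varepsilon(x)\ge u(x)$, \eqref{Lambda} gives, uniformly in $e$,
$$f_\theta(x)\le\varepsilon\big(2|Du(x)|-\Lambda(t-u(x))\big)+o(\varepsilon)\le-\varepsilon|Du(x)|+o(\varepsilon).$$
This is negative for small $\varepsilon$.

By dominated convergence, $|E^\varepsilon|\to0$. This contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u(x_*)-v(x_*)=2M>0$ at some $x_*\in U$. By \eqref{bdry}, the set $\{u-v\ge M\}$ is a compact subset of $U$. Choose a smooth open set $W\Subset U$ containing it, and a smooth function $g$ with $u<g<v+M$ on $\partial W$.

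Constants are solutions of \eqref{eq}, and $v+M$ is a supersolution. Apply (F4) in $W$, first to $u$ and a large constant, and then to a very negative constant and $v+M$. We obtain solutions $u_1,v_1\in C(\overline W)$, both equal to $g$ on $\partial W$, with $u_1\ge u$ and $v_1\le v+M$. Then $u_1(x_*)-v_1(x_*)\ge M$. This contradicts Lemma \ref{sol} in $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dir}]
Uniqueness follows from Theorem \ref{main}. For existence, take smooth functions $g_j\to g$ uniformly on $\partial U$. By (F4) with constant barriers, there are solutions $u_j\in C(\overline U)$ with boundary values $g_j$. Theorem \ref{main} gives $\max_{\overline U}|u_i-u_j|\le\max_{\partial U}|g_i-g_j|$. Thus $u_j$ converges uniformly on $\overline U$, and in $C^1_{\rm loc}(U)$ by (F2). The limit is the required solution. Finally, \eqref{drift} satisfies (B), because
$$\big||\xi|^{p-2}\xi-|\xi'|^{p-2}\xi'\big|\le C(p)(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.\qedhere$$
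\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
Suppose that $W=\{u-v>M\}$ is nonempty for some $M>0$. Then $W\Subset U$. Let $R>0$ bound $|u|,|v|,|Du|,|Dv|$ on $W$, and let $\pi$ be the nearest point projection onto $\overline{B(0,R)}$. Set $\tilde B(x,\xi)=B(x,v(x),\pi(\xi))$.

If $m:=\max\{|\xi|,|\xi'|\}>R$, then $|\pi(\xi)-\pi(\xi')|\le\frac{2R}m|\xi-\xi'|$ and $R\le|\pi(\xi)|+|\pi(\xi')|\le2R$. Hence
$$|\tilde B(x,\xi)-\tilde B(x,\xi')|\le C(p)b_R\frac{R^{p-1}}m|\xi-\xi'|\le C(p)b_R\,m^{p-2}|\xi-\xi'|.$$
So $\tilde B$ satisfies (B) in $W$. Since $B$ is nondecreasing in $z$ and $u>v$ in $W$, the function $u$ is a subsolution of $\dv A(x,Dw)=\tilde B(x,Dw)$ in $W$. The function $v+M$ is a supersolution of this equation, and it equals $u$ on $\partial W$. Theorem \ref{main} gives $u\le v+M$ in $W$, a contradiction.
\end{proof}

\subsection{Proof of the gradient bound}

\begin{proof}[Proof of Lemma \ref{grad}]
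Fix $\theta_1=\theta_1(\eta)\in(0,\frac12]$ so small that, for $|e|=1$ and $\xi\ne0$,
\begin{equation}\label{cone}
\xi\cdot e\ge(1-\theta_1)|\xi|\quad\Longrightarrow\quad|\xi-(\xi\cdot e)e|<\eta\,\xi\cdot e.
\end{equation}
For $\delta>0$ put
$$z=t+\delta-u,\qquad k=\max_{\overline G}\frac{|Du|}z>0.$$
It suffices to bound $k$ independently of $\delta$. The maximum is attained at some $x_0\in G$. We apply Theorem \ref{measure} with $v=u$ and $e=Du(x_0)/|Du(x_0)|$, so that $P=u_e$.

\smallskip
\noindent{\it Step 1. Conditions (i) and (ii).} For $0<\tau\le\theta_1$ let $k_\tau=(1-\tau)k$ and $F_\tau=\{x\in\overline G\ |\ P\ge k_\tau z\}$. Since $Du=0$ on $\partial G$, this is a compact subset of $G$. On it we have $P\ge(1-\tau)|Du|$, so $F_\tau\subset O(u,e)$ by \eqref{cone}. Define
$$\zeta_\tau=\max\Big\{1-\frac{k_\tau z}P,\,0\Big\}\ \text{ in }G\cap O(u,e),\qquad\zeta_\tau=0\ \text{ elsewhere}.$$
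Then $\zeta_\tau\in X(O(u,e))$, $0\le\zeta_\tau\le1$ and $\zeta_\tau(x_0)=\tau$. For $0<\sigma<\tau$, on $E_\sigma=\{\zeta_\sigma>0\}$ we have
$$\zeta_\tau\ge1-\frac{1-\tau}{1-\sigma}\ge\tau-\sigma.$$

\noindent{\it Step 2. Condition (iii).} Write $\dv A(x,Du)=\beta$ with $|\beta|\le L|Du|^{p-1}$. We differentiate the equation in the direction $e$, using (F3), and we also apply Euler's identity. For $\psi\in X(O(u,e))$ this gives
\begin{align*}
\int A_\xi(x,Du)DP\cdot D\psi&=\int\beta\,\psi_e-\int\big((e\cdot D_x)A\big)(x,Du)\cdot D\psi,\\
\int A_\xi(x,Du)Du\cdot D\psi&=-(p-1)\int\beta\,\psi.
\end{align*}
Take $\zeta=\zeta_\tau$ and $\psi=P^{1-p}\zeta$. On $E_\tau$ we have $P\zeta=P-k_\tau z$, and hence
\begin{equation}\label{DPz}
D(P\zeta)=DP+k_\tau Du.
\end{equation}
Add $k_\tau$ times the second identity to the first. With the admissible field $\ba=A_\xi(x,Du/P)$, we obtain
$$Q_{\ba}(\zeta)\le C\int\big(|D\zeta|+\kappa\zeta\big)+C\int k_\tau\zeta.$$
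The $e$-component of \eqref{DPz} shows that, a.e. in $E_\tau$,
$$k_\tau=\zeta_e-(1-\zeta)\frac{P_e}P\le|D\zeta|+\kappa.$$
Thus $k_\tau\zeta\le|D\zeta|+\kappa\zeta$, and (iii) holds with $N=N(n,p,L)$.

\smallskip
\noindent{\it Step 3.} Theorem \ref{measure} gives $|E_{\theta_1}|\ge c$, with $c$ independent of $\delta$. Since $Du\ne0$ in $G$, we have $u<t$ in $G$. Therefore
$$E_{\theta_1}\subset\Big\{x\in G\ \Big|\ 0<t-u(x)\le\frac2k\max_{\overline G}|Du|\Big\}.$$
The measure of the set on the right tends to zero as $k\to\infty$. Hence $k$ stays bounded as $\delta\to0$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACJS} S. N. Armstrong, M. G. Crandall, V. Julin and C. K. Smart, Convexity criteria and uniqueness of absolutely minimizing functions. Arch. Ration. Mech. Anal. 200 (2011), 405--443.

\bibitem{AS} S. N. Armstrong and C. K. Smart, An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions. Calc. Var. Partial Differential Equations 37 (2010), 381--384.

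\bibitem{BB} G. Barles and J. Busca, Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term. Comm. Partial Differential Equations 26 (2001), 2323--2337.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method. Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CY} S. Y. Cheng and S. T. Yau, Differential equations on Riemannian manifolds and their geometric applications. Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{DH} J. Deuel and P. Hess, A criterion for the existence of solutions of non-linear elliptic boundary value problems. Proc. Roy. Soc. Edinburgh Sect. A 74 (1976), 49--54.

\bibitem{DB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. Nonlinear Anal. 7 (1983), 827--850.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed. Springer, 1983.

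\bibitem{K} T. Kura, The weak supersolution-subsolution method for second order quasilinear elliptic equations. Hiroshima Math. J. 19 (1989), 1--36.

\bibitem{LPR} T. Leonori, A. Porretta and G. Riey, Comparison principles for $p$-Laplace equations with lower order terms. Ann. Mat. Pura Appl. 196 (2017), 877--903.

\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations. Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{MMS} S. Merch\'an, L. Montoro and B. Sciunzi, On the Harnack inequality for quasilinear elliptic equations with a first order term. arXiv:1601.03863.

\bibitem{MWZ} Q. Miao, C. Wang and Y. Zhou, Uniqueness of absolute minimizers for $L^\infty$-functionals involving Hamiltonians $H(x,p)$. Arch. Ration. Mech. Anal. 223 (2017), 141--198.

\bibitem{MV} A. Mohammed and A. Vitolo, The effects of nonlinear perturbation terms on comparison principles for the $p$-Laplacian. Bull. Math. Sci. (2024).

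\bibitem{PS} P. Pucci and J. Serrin, The Maximum Principle. Birkh\"auser, 2007.

\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations. Acta Math. 111 (1964), 247--302.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus. Ann. Inst. Fourier 15 (1965), 189--258.

\bibitem{Ta} G. Talenti, Sopra una classe di equazioni ellittiche a coefficienti misurabili. Ann. Mat. Pura Appl. 69 (1965), 285--304.

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations. J. Differential Equations 51 (1984), 126--150.

\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations. Comm. Pure Appl. Math. 20 (1967), 721--747.

\end{thebibliography}

\end{document}
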